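\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\KK}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fh}{\mathfrak h}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Od}{Od}
\DeclareMathOperator{\ev}{ev}

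\title{Lifting the excess quarter BPS states\\ of orbifold K3 theories at all levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Torus orbifold K3 theories have more quarter BPS states than their elliptic genus counts. We prove that every non-zero twisted modulus lifts all excess states, at every level, at second order in conformal perturbation theory, provided the torus is generic. This was previously known at level one for $\Z_2$-orbifolds. The surviving states have exactly the multiplicities of Mathieu Moonshine, and the geometric symmetries of $\Z_2$- and $\Z_3$-orbifold K3s act on them by the restrictions of the Moonshine representations of $M_{24}$. The key result holds in every dimension: the zero mode of a marginal twist field annihilates precisely those holomorphic fields which are invariant under divergence-free vector fields along the twisted directions. It also shows that in the symmetric orbifold $\Sym^N(T^4)$, for all $N$ and all spins, the only currents that survive the twist-two deformation are those of the $\NN=4$ algebra and the centre of mass.
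\end{abstract}

\section{Motivation, background and summary of results}

The elliptic genus of K3 counts BPS states with signs. In the Neveu--Schwarz sector, its decomposition into characters of the small $\NN=4$ superconformal algebra at central charge $6$ reads
\begin{equation}\label{genus}
\mathcal E^{\rm NS}=2\chi_{\rm vac}-20\chi_{\rm mat}-\sum_{n\geq1}A_n\chi_n,\qquad A_n=90,\ 462,\ 1540,\ \ldots
\end{equation}
Here $\chi_{\rm vac}$ is the vacuum character, $\chi_{\rm mat}$ belongs to the massless representation $\HH_{\rm mat}$ of weight $\frac12$, and $\chi_n$ to the massive representation $\HH_n$ of weight $n$. Mathieu Moonshine, observed in \cite{EOT} and proven in \cite{Gannon}, attaches to each level $n$ a representation $K_n$ of $M_{24}$ of dimension $A_n$. Any explanation of it by K3 sigma models must first say which states make up $K_n$.

The symmetry surfing programme of Taormina and Wendland \cite{TW13} approaches Moonshine through torus orbifolds, where the sigma model is explicit. Budzik, Taormina, Ungureanu, Wendland and Zadeh \cite{BTUWZ} extended it from Kummer surfaces to $\Z_3$-orbifold K3s. They point out that a full explanation has to include the action of the symmetries on quarter BPS states. One obstacle is that orbifolds have too many such states. For $\Z_2$-orbifolds there are $102$ at level one, of which $12$ cancel in \eqref{genus}.

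Gaberdiel, Keller and Paul \cite{GKP} therefore proposed to keep the states that remain BPS under a deformation by a twist field, and they expected a sufficiently generic deformation to lift the whole excess. The same expectation underlies Wendland's generic space of states, which rests on the assumption that the chiral algebra of a generic K3 theory is the $\NN=4$ algebra \cite[Assumption 4.2]{We}. Song \cite{Song,SongM} proved the analogous statement for the chiral de Rham complex of a K3 surface. Within the sigma model, Keller and Zadeh \cite{KZ} confirmed the expectation at level one for $\Z_2$-orbifolds. For the higher levels, Taormina and Wendland \cite{TW19} proposed that a geometric $\SU(2)$ governs which states pair up, but neither the lifted nor the surviving states were determined.

The symmetric orbifold $\Sym^N(T^4)$ poses the same problem. All its currents beyond the superconformal and centre of mass algebras are expected to be lifted by the twist-two modulus. Families of such currents were treated in \cite{GPZ}, and low-lying states at finite $N$ in \cite{CLZ,BGR}, among others.

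We settle both questions at second order in conformal perturbation theory. By the standard formula of Gava and Narain \cite{GN}, see also \cite{CLZ}, the second order anomalous dimensions of BPS states are proportional to the eigenvalues of an operator $\Delta=\{Q,Q^\dagger\}$, where $Q$ is the zero mode of a twist field. We take this formula as the definition of \textsc{lifting}. Our theorems are then statements about explicit operators on Fock spaces. We make no claim about the convergence of the perturbation series, and we do not construct an action of the whole group $M_{24}$.

The results are as follows.
\begin{enumerate}
\item The kernel of the zero mode of a marginal twist field, in any dimension and for any twist angles. It consists of the invariants of a Lie algebra of divergence-free vector fields (theorem \ref{kernel}).
\item The surviving chiral algebra of deformed Calabi--Yau torus orbifolds (corollary \ref{CY}), and of $\Sym^N(T^4)$ for every $N$ (theorem \ref{sym}).
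\item The complete quarter BPS spectrum of every orbifold K3 theory on a generic torus, deformed in any twisted direction. All excess states are lifted, and the survivors have the multiplicities in \eqref{genus} (theorem \ref{main}).
\item An explicit description of the lifted states of $\Z_2$-orbifolds, which proves the $\SU(2)$ proposal of \cite{TW19} (corollary \ref{kummer}).
\item The identification of the surviving states with $K_n$ as representations of the geometric symmetry groups of $\Z_2$- and $\Z_3$-orbifold K3s (corollary \ref{symmetries}).
\end{enumerate}

Our proof regards a holomorphic field as a section of the chiral de Rham complex with constant coefficients, and shows that the twist field measures its pole along an exceptional divisor. This step adapts Borisov's description of toric chiral de Rham complexes by screening operators \cite{Bo}. The relation between such operators and blow-up modes also appears in \cite{Pa}, and twisted sectors of the chiral de Rham complex were constructed in \cite{FS}. The main new step is that regularity along a single divisor forces a constant section to be invariant under all divergence-free vector fields. These invariants are known by the work of Song \cite{Song} and of Linshaw and Song \cite{LS}.

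Section \ref{sec:currents} treats holomorphic fields in arbitrary dimension, and section \ref{sec:K3} treats K3 theories. Appendix \ref{app:cdr} collects what we use about the chiral de Rham complex and about vector fields, including the theorem of Linshaw and Song. Appendix \ref{app:genus} contains the calculation of elliptic genera.

\section{Holomorphic fields that survive a twist deformation}\label{sec:currents}

We introduce the zero mode $S_g$ of a marginal twist field in subsection \ref{sub:free}. In subsection \ref{sub:poles} we give its kernel a geometric meaning, and in subsection \ref{sub:constant} we compute it. Subsection \ref{sub:apps} contains the applications in higher dimensions.

\subsection{Free fields, twist fields and their zero modes}\label{sub:free}

Let $E=\C^d$ with unitary coordinates $x^1,\ldots,x^d$. The $\beta\gamma$--$bc$ system on $E$ is the vertex superalgebra with even generators $x^i,\beta_i$, odd generators $c^i,b_i$, and
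\[
\beta_i(z)x^j(w)\sim\frac{\delta_i^j}{z-w},\qquad b_i(z)c^j(w)\sim\frac{\delta_i^j}{z-w}.
\]
We write $Y(v,z)=v(z)=\sum v_{(n)}z^{-n-1}$. Let $\F=\F(E)$ be the subalgebra generated by $\alpha^i:=\partial x^i$, $\beta_i$, $c^i$ and $b_i$. This is the unitary algebra of $2d$ free bosons and $2d$ free fermions, the chiral algebra of a generic torus. Its Virasoro vector $\omega$, with modes $L_n$, gives weight $1$ to $\alpha^i,\beta_i$ and weight $\frac12$ to $c^i,b_i$. The other $\NN=2$ generators are
\[
G^+=\sum_i\beta_ic^i,\qquad G^-=\sum_i\alpha^ib_i,\qquad J=\sum_iJ^i,\quad J^i={:}c^ib_i{:}\,.
\]
A polynomial vector field $\zeta$ acts on the $\beta\gamma$--$bc$ system by a derivation $\LL_\zeta$, see appendix \ref{app:cdr}. For a subspace $W\subset E$, let $\fs(W)$ be the Lie algebra of divergence-free polynomial vector fields on $W$, viewed as vector fields on $E=W\oplus W^\perp$.

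Let $g\in\SU(d)$ have finite order. Choose the coordinates so that $g$ multiplies $x^j$ by $e^{2\pi i\theta_j}$ with $0\leq\theta_j<1$, and let $W_g$ be the orthogonal complement of the fixed space of $g$. The twisted Fock space $M_g$ is the irreducible unitary twisted $\F$-module generated by a unit vector $\sigma_g$ with
\begin{equation}\label{twist}
\begin{gathered}
\beta_i(z)\sigma_g,\ b_i(z)\sigma_g\in z^{-\theta_i}M_g[[z]],\\
c^i(z)\sigma_g\in z^{\theta_i}M_g[[z]],\qquad \alpha^i(z)\sigma_g\in z^{\theta_i-1}M_g[[z]],
\end{gathered}
\end{equation}
where $\alpha^i(z)\sigma_g$ has no pole if $\theta_i=0$. We have $J^i_0\sigma_g=\theta_i\sigma_g$, and $\sigma_g$ is a chiral primary of weight $\frac12\sum\theta_i$. The element $g$ is called \textsc{junior} if $\sum\theta_i=1$. In this case
\begin{equation}\label{Phi}
\Phi_g:=G^-_{-1/2}\sigma_g=\sum_i\phi_i,\qquad \phi_i=\alpha^i_{-\theta_i}(b_i)_{\theta_i-1/2}\,\sigma_g,\qquad\|\phi_i\|^2=\theta_i,
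\end{equation}
is a Virasoro primary of weight one. It is the left-moving factor of a marginal twist field. We fix the parity of $M_g$ so that $\Phi_g$ is even.

Let $B$ be a vertex superalgebra, $M$ a $B$-module with translation operator $L_{-1}$, and $\Psi\in M$ an even vector. The zero mode $\oint\Psi(z)dz$ is the map $S_\Psi\colon B\to M$ given by
\begin{equation}\label{S}
S_\Psi v:=\Res_z e^{zL_{-1}}Y(v,-z)\Psi=-\sum_{j\geq0}\frac{(-L_{-1})^j}{j!}\,v_{(j)}\Psi .
\end{equation}

\begin{Lemma}\label{derivation}
The kernel of $S_\Psi$ is a vertex subalgebra of $B$, and $S_\Psi$ commutes with all modes of its elements.
\end{Lemma}
\begin{proof}
The space $B\oplus M$ is a vertex superalgebra in which $M$ has square zero and acts on $B$ by skew-symmetry, cf.\ \cite[\S4.8]{LL}. The map $S_\Psi$ is the restriction to $B$ of the derivation $\Psi_{(0)}$.
\end{proof}

For junior $g$ we set $S_g:=S_{\Phi_g}\colon\F^g\to M_g$. A field $v\in\F^g$ remains holomorphic to first order under the corresponding twist field if and only if $S_gv=0$.

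\subsection{Twist fields detect poles along the exceptional divisor}\label{sub:poles}

In this subsection $g$ is junior and $W_g=E$. Thus $0<\theta_i<1$ for all $i$, and $d\geq2$.

A Laurent monomial $x^k$ is $g$-invariant if and only if $\sum k_i\theta_i\in\Z$. The lattice of such $k\in\Z^d$ is the direct sum of $\Z(1,\ldots,1)$ and of $\{k\mid\sum k_i\theta_i=0\}$. Let $u^2,\ldots,u^d$ be the monomials given by a basis of the second summand, and put $t=x^1\cdots x^d$. Then $(t,u)$ are coordinates on the algebraic torus $(\C^*)^d/\langle g\rangle$, and
\begin{equation}\label{xi}
\xi:=\sum_i\theta_ix^i\frac{\partial}{\partial x^i}=t\frac{\partial}{\partial t}.
\end{equation}
Allowing $t=0$ adds an open part of the crepant exceptional divisor associated with $g$.

Let $A=\F\otimes\C[x^{\pm1}]$ be the algebra of sections of the chiral de Rham complex on $(\C^*)^d$. In the coordinates $(t,u)$ its invariant part factorises as
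\[
A^g=A_t\otimes A_u,
\]
where $A_t$ and $A_u$ are the corresponding algebras for $t\in\C^*$ and $u\in(\C^*)^{d-1}$. Let $A_t^+\subset A_t$ consist of the sections whose coefficients are polynomials in $t$. We call $v\in A^g$ \textsc{regular} if $v\in A_t^+\otimes A_u$.

\begin{Proposition}\label{poles}
For $v\in\F^g$ we have $S_gv=0$ if and only if $v$ is regular.
\end{Proposition}
\begin{proof}
We first realise $M_g$ inside $A$. The sections attached to $\xi$ in appendix \ref{app:cdr} are
\[
\iota=\sum_i\theta_ix^ib_i,\qquad I=G^+_{(0)}\iota=\sum_i\theta_i\left({:}x^i\beta_i{:}+{:}c^ib_i{:}\right).
\]
The bosonic and fermionic contractions cancel, so $I(z)I(w)\sim0$. Moreover $I_{(0)}=\LL_\xi$ is semisimple with rational eigenvalues. By Li's construction \cite{Li}, the fields
\[
\wt Y(v,z):=Y(\Lambda(z)v,z),\qquad \Lambda(z):=z^{I_{(0)}}\exp\Big(-\sum_{k\geq1}\frac{I_{(k)}}{k}(-z)^{-k}\Big),
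\]
make $A$ into a twisted $A$-module. On the generators they are $z^{\theta_i}x^i(z)$, $z^{\theta_i}c^i(z)$, $z^{-\theta_i}\beta_i(z)$ and $z^{-\theta_i}b_i(z)$. Hence the vacuum of $A$ satisfies \eqref{twist}. We obtain a map of twisted $\F$-modules $M_g\to A$ with $\sigma_g\mapsto1$, which is injective because $M_g$ is irreducible. Since
\[
\wt Y(G^-,z)=G^-(z)+z^{-1}\iota(z),\qquad \wt Y(\omega,z)=\omega(z)+z^{-1}I(z)+{\rm const}\cdot z^{-2},
\]
it takes $\Phi_g$ to $\iota$ and $L_{-1}$ to $\partial+I_{(-1)}$. So $S_g$ becomes the restriction to $\F^g$ of
\[
\Sigma\colon A^g\to A^g,\qquad \Sigma v=\Res_z e^{z(\partial+I_{(-1)})}\wt Y(v,-z)\iota .
\]

The sections $\iota$ and $I$ do not depend on coordinates. Write $t,\beta,c,b$ for the generators of $A_t^+$. By \eqref{xi}, both $\iota=tb$ and $I={:}t\beta{:}+{:}cb{:}$ lie in $A_t$. Therefore $\Sigma=\Sigma_t\otimes{\rm id}$ up to the Koszul sign, where $\Sigma_t$ is defined on $A_t$ by the same formula. It remains to show that $\ker\Sigma_t=A_t^+$.

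The series $z\,t(z)\iota$, $z\,c(z)\iota$ and $z^{-1}b(z)\iota$ have no poles, the last one because $b_{(-1)}b=0$. So $\Sigma_t$ annihilates $t$, $c$ and $b$. Next,
\[
z^{-1}\beta(z)\iota=z^{-2}b+z^{-1}\beta_{(-1)}\iota+O(1),\qquad I_{(-1)}b=b_{(-1)}I-\partial b=\beta_{(-1)}\iota-\partial b,
\]
which gives $\Sigma_t\beta=(\partial+I_{(-1)})b-\beta_{(-1)}\iota=0$. By lemma \ref{derivation}, applied with the parity of the module reversed, $\ker\Sigma_t$ is a subalgebra containing $A_t^+$.

The $A_t^+$-module $A_t/A_t^+$ is irreducible. Indeed, it is the tensor product of the irreducible module $\C[t^{\pm1}]/\C[t]$ of the Weyl algebra generated by $t_{(-1)},\beta_{(0)}$ with the Fock space of all remaining modes. Finally, $\wt Y(t^{-1},z)\iota=z^{-1}b+O(1)$ gives $\Sigma_t(t^{-1})=-b\neq0$. Hence $\ker\Sigma_t=A_t^+$.
\end{proof}

\subsection{Constant sections without poles}\label{sub:constant}

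We write $\fs=\bigoplus_{k\geq-1}\fs_k$ for the divergence-free polynomial vector fields in $d$ variables, where $\fs_k$ has coefficients of degree $k+1$.

\begin{Proposition}\label{constant}
Let $g$ be junior with $W_g=E$. Then $v\in\F^g$ is regular if and only if it is annihilated by $\fs(E)$.
\end{Proposition}
\begin{proof}
Let $p$ be the point with coordinates $p_i=\theta_i^{-1/2}$. Near $p$ we use the coordinates
\[
y^1=\frac{t}{t(p)}-1,\qquad y^a=\log\frac{u^a}{u^a(p)}\quad(2\leq a\leq d).
\]
Let $\ol y^i$ be the affine function of $x$ that agrees with $y^i$ to first order at $p$. In particular,
\begin{equation}\label{ybar}
\ol y^1=\sum_i\Big(\frac{x^i}{p_i}-1\Big),\qquad \frac{\partial}{\partial\ol y^1}=\sum_i\theta_ip_i\frac{\partial}{\partial x^i}.
\end{equation}
The form $dy^1\wedge\cdots\wedge dy^d$ is a constant multiple of $t\bigwedge_i d\log x^i=dx^1\wedge\cdots\wedge dx^d$. So the change from $y$ to $\ol y$ preserves volume and is tangent to the identity. Hence $\ol y^i=e^\eta y^i$ for a formal vector field $\eta=\eta_1+\eta_2+\cdots$ in the variables $y$, with $\eta_k\in\fs_k$.

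Since $\ol y$ is affine in $x$, the expression of $v$ in the coordinates $\ol y$ has constant coefficients. Call it $\ol v\in\F$. By \eqref{change}, the expression of $v$ in the coordinates $y$ is $e^{\LL_\eta}\ol v$. Note that $\fs(E)$ annihilates $v$ if and only if $\fs$ annihilates $\ol v$.

If $\fs$ annihilates $\ol v$, then $v$ has constant coefficients in the coordinates $y$. So $\LL_{\partial/\partial t}v=0$, and $v$ is regular.

Conversely, let $v$ be regular. The diagonal matrices rescale $t$ and the $u^a$, so they preserve regularity. We may therefore assume that $v$ is a weight vector, $\LL_{x^i\partial/\partial x^i}v=\mu_iv$. Put $m=\sum\theta_i\mu_i$, so that $\LL_\xi v=mv$. In the coordinates $(t,u)$ we have $\LL_\xi=\mathsf n+t\,\partial/\partial t$. Here the second term acts on coefficients, and $\mathsf n$ counts the creation modes of $\partial t$ and $c$ minus those of $\beta$ and $b$. Thus
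\[
v=\sum_kw_k\,t^{m-k},
\]
where $w_k$ has $\mathsf n$-degree $k$ and coefficients depending only on $u$. Regularity says that $w_k=0$ for $k>m$.

Passing from $(t,u)$ to $y$ transforms $t$ affinely and the $u^a$ among themselves, so it preserves the $\mathsf n$-degree. Let $\ev$ denote evaluation of the coefficients at $y=0$. On $\F$ the operator $\mathsf n$ is $\LL_{y^1\partial/\partial y^1}$, and we let $\F_{\leq m}$ be the sum of its eigenspaces with eigenvalue at most $m$. We have shown that $\ev(e^{\LL_\eta}\ol v)\in\F_{\leq m}$.

Now decompose this vector with respect to the Euler vector field $\sum y^i\partial/\partial y^i$, whose action commutes with $\mathsf n$ and with $\ev$. The vector $\ol v$ is homogeneous, and $\LL_{\eta_k}$ raises the Euler degree by $k$. The two lowest components give
\begin{equation}\label{two}
\ol v\in\F_{\leq m},\qquad \ev(\LL_{\eta_1}\ol v)\in\F_{\leq m}.
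\end{equation}

\emph{The first condition implies invariance under $\fs_0$.} By \eqref{ybar} and our choice of $p$, the vector field $\ol y^1\partial/\partial\ol y^1$ differs by a constant vector field from
\[
P=\sum_{i,j}\sqrt{\theta_i\theta_j}\;x^j\frac{\partial}{\partial x^i}.
\]
The matrix of $P$ is real and symmetric, so $\LL_P$ is self-adjoint on $\F$. By \eqref{two}, $v$ is a sum of eigenvectors of $\LL_P$ with eigenvalues at most $m$. On the other hand, distinct weight spaces are orthogonal, so
\[
\langle v,\LL_Pv\rangle=\sum_i\theta_i\mu_i\|v\|^2=m\|v\|^2.
\]
It follows that $\LL_Pv=mv$, that is, $\sum_{i\neq j}\sqrt{\theta_i\theta_j}\,\LL_{x^j\partial/\partial x^i}v=0$. The terms of this sum have pairwise distinct weights, so each of them vanishes. Hence $v$ and $\ol v$ are $\mathfrak{sl}_d$-invariant. All $\mu_i$ are then equal to $m$, and $\mathsf n\ol v=m\ol v$.

\emph{The second condition implies invariance under $\fs_1$.} For $\zeta\in\fs_1$ we have $[\partial/\partial y^i,\zeta]\in\fs_0$, so $\LL_\zeta\ol v$ is annihilated by all translations. It has constant coefficients, and we may omit $\ev$ in \eqref{two}. Write $\eta_1=\sum_k\eta_1^{(k)}$, where $\eta_1^{(k)}\in\fs_1$ has eigenvalue $k$ under ${\rm ad}(y^1\partial/\partial y^1)$. Then $\eta_1^{(k)}$ maps $\ol v$ to a vector of $\mathsf n$-degree $m+k$. By \eqref{two}, $\eta_1^{(1)}$ annihilates $\ol v$.

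This vector field is not zero. On the $y^1$-axis we have $x^i=p_i(1+y^1)^{\theta_i}$, hence
\[
\ol y^1=y^1+\tfrac12\Big(\sum_i\theta_i^2-1\Big)(y^1)^2+\cdots.
\]
So the coefficient of $(y^1)^2\partial/\partial y^1$ in $\eta_1^{(1)}$ is $\frac12(\sum\theta_i^2-1)<0$.

The annihilator of $\ol v$ is thus a Lie algebra that contains $\fs_{-1}$, $\fs_0$ and a non-zero element of $\fs_1$. By lemma \ref{generation}(i) it contains $\fs$.
\end{proof}

We can now state the key result. The Odake algebra $\Od(W)$ is defined in appendix \ref{sub:invariants}.

\begin{Theorem}\label{kernel}
Let $g\in\SU(d)$ be junior and $v\in\F^g$. Then $S_gv=0$ if and only if $\fs(W_g)$ annihilates $v$. Consequently
\[
\ker S_g=\Od(W_g)\otimes\F(W_g^\perp).
\]
\end{Theorem}
\begin{proof}
We have $\F^g=\F(W_g)^g\otimes\F(W_g^\perp)$. The module $M_g$ factorises in the same way, and the second factor of $\Phi_g$ is the vacuum. By \eqref{S}, $S_g$ acts as the identity on the second factor. We may thus assume $W_g=E$, and then propositions \ref{poles} and \ref{constant} and theorem \ref{LS} apply.
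\end{proof}

For $d=2$, the algebra $\NN:=\Od(\C^2)$ is the simple small $\NN=4$ algebra at central charge $6$, and every $g\neq1$ is junior. The additional supercurrent $G'^-=\beta_2b_1-\beta_1b_2$ yields a second marginal vector $\Phi'_g:=G'^-_{-1/2}\sigma_g$. Let $V_g$ be the span of $\Phi_g$ and $\Phi'_g$. For $|a|^2+|a'|^2=1$, define a unitary automorphism $\rho$ of $\F$ that fixes the fermions by
\[
\alpha^1\mapsto a\alpha^1+a'\beta_2,\quad \alpha^2\mapsto a\alpha^2-a'\beta_1,\quad
\beta_1\mapsto\ol a\beta_1+\ol{a'}\alpha^2,\quad \beta_2\mapsto\ol a\beta_2-\ol{a'}\alpha^1 .
\]
It commutes with the geometric action of $\SU(2)$. It fixes $\omega$ and rotates the four supercurrents, so it preserves $\NN$. Because $\theta_1+\theta_2=1$, it also preserves the conditions \eqref{twist}. It therefore acts unitarily on $M_g$ with $\rho\sigma_g=\sigma_g$, and
\begin{equation}\label{rho}
\rho\Phi_g=a\Phi_g+a'\Phi'_g,\qquad\rho\Phi'_g=-\ol{a'}\Phi_g+\ol a\Phi'_g,\qquad S_{\rho\Psi}=\rho S_\Psi\rho^{-1}.
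\end{equation}
Every non-zero vector in $V_g$ is a multiple of some $\rho\Phi_g$. Theorem \ref{kernel} thus gives:

\begin{Corollary}\label{dtwo}
Let $g\in\SU(2)$ have finite order, $g\neq1$. For every non-zero $\Psi\in V_g$, the kernel of $S_\Psi$ on $\F^g$ is $\NN$.
\end{Corollary}

\subsection{Calabi--Yau orbifolds and symmetric orbifolds}\label{sub:apps}

Let $\Gamma\subset\SU(d)$ be finite, and let $\mathcal J$ be a set of junior elements which is closed under conjugation. Different twisted sectors are orthogonal. So if the twist fields for $g\in\mathcal J$ are switched on, the holomorphic fields that survive are
\[
\F_{\mathcal J}:=\F^\Gamma\cap\bigcap_{g\in\mathcal J}\ker S_g .
\]
The kernels in theorem \ref{kernel} are closed under Hermitean conjugation. Adding the conjugate twist fields, as a real deformation requires, therefore imposes no further condition.

\begin{Corollary}\label{CY}
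The algebra $\F_{\mathcal J}$ consists of the vectors in $\F^\Gamma$ that are annihilated by all $\fs(W_g)$ with $g\in\mathcal J$. If the $\mathfrak{sl}(W_g)$ generate $\mathfrak{sl}(E)$, then $\F_{\mathcal J}=\Od(E)$.
\end{Corollary}
\begin{proof}
Combine theorem \ref{kernel}, lemma \ref{generation}(i) and theorem \ref{LS}.
\end{proof}

For example, any blow-up mode of $T^6/\Z_3$ reduces the chiral algebra to the Odake algebra at central charge $9$.

For the symmetric orbifold, take $E=\R^N\otimes_\R\C^2$ with $N\geq2$ and $\Gamma=S_N$, and let $\mathcal J$ be the set of transpositions. For $g=(ij)$ we have $W_g=(e_i-e_j)\otimes\C^2$, and $\sigma_g$ is the twist-two chiral primary. Let $E_0\cong\C^2$ be the diagonal in $E$.

\begin{Theorem}\label{sym}
For every $N\geq2$, the holomorphic fields of $\Sym^N(T^4)$, with $T^4$ generic, that survive the twist-two deformation form the algebra
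\[
\F_{\mathcal J}=\F(E_0)\otimes\NN(E_0^\perp).
\]
Its factors are the free centre of mass fields and the simple $\NN=4$ algebra at central charge $6(N-1)$. Moreover, $\F_{\mathcal J}\cap\NN^{\otimes N}$ is the diagonal $\NN=4$ algebra $\NN(E)$ at central charge $6N$.
\end{Theorem}
\begin{proof}
The squares of the vectors $e_i-e_j$ span the symmetric square of the hyperplane of vectors with coordinate sum zero. By lemma \ref{generation}(ii), the $\fs(W_g)$ generate the Hamiltonian vector fields on $E_0^\perp$. By theorem \ref{LS} their invariants are $\F(E_0)\otimes\NN(E_0^\perp)$, and $S_N$ acts trivially on this algebra. Corollary \ref{CY} gives the first claim.

A vector in $\NN^{\otimes N}$ is also annihilated by all $\fs(e_i\otimes\C^2)$. The squares of the $e_i$ and the $e_i-e_j$ span $\Sym^2\R^N$, so the same argument gives $\F_{\mathcal J}\cap\NN^{\otimes N}\subset\NN(E)$. The generators of $\NN(E)$ lie in both algebras on the left.
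\end{proof}

The second claim is the corresponding statement for $\Sym^N$ of a K3 theory with chiral algebra $\NN$, since the twisted module generated by the twist-two chiral primary depends only on $\NN$.

\section{Quarter BPS states of deformed orbifold K3 theories}\label{sec:K3}

From now on $d=2$. We set up the lifting operator in subsection \ref{sub:lifting}. In subsection \ref{sub:orth} we prove the supersymmetry relations that it satisfies. Together with corollary \ref{dtwo} they determine the surviving states in subsection \ref{sub:main}, and we track the symmetries on these states in subsection \ref{sub:symmetries}.

\subsection{The lifting operator}\label{sub:lifting}

Let $T$ be a flat complex two-torus, and let $\Gamma\neq1$ be a finite group of automorphisms of $T$ that embeds into $\SU(2)$ by taking linear parts. The minimal resolution $X$ of $T/\Gamma$ is a K3 surface. We assume that the toroidal theory is \textsc{generic}, meaning that no non-zero vector of its charge lattice is purely left-moving. For vanishing B-field and a metric given up to scale, this excludes only countably many volumes. So the assumption does not restrict the geometric symmetries.

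The \textsc{BPS states} of the orbifold are the Neveu--Schwarz states that are chiral primaries for the right-movers. Sorted by right-moving charge $0,1,2$, they form the spaces
\begin{equation}\label{C}
C^0=C^2=\F^\Gamma,\qquad C^1=\big(\F\otimes H^{0,1}(T)\big)^\Gamma\oplus\Big(\bigoplus_{g\neq1}\ \bigoplus_{x\in T^g}M_{g,x}\Big)^\Gamma .
\end{equation}
Here $M_{g,x}$ is a copy of $M_g$. An automorphism $f$ of $T$ that normalises $\Gamma$ and has linear part in $\SU(2)$ acts on $\F$ by this linear part. It maps $M_{g,x}$ to $M_{fgf^{-1},f(x)}$ and takes $\sigma_g$ to $\sigma_{fgf^{-1}}$. All spaces in \eqref{C} are unitary $\NN$-modules with finite-dimensional weight spaces.

A \textsc{twisted modulus} is a $\Gamma$-invariant vector $\Psi=(\Psi_{g,x})$ with $\Psi_{g,x}\in V_g$. Define an antilinear map $V_g\to V_{g^{-1}}$ by
\begin{equation}\label{hat}
(a\Phi_g+a'\Phi'_g)^\vee:=-\ol{a'}\,\Phi_{g^{-1}}+\ol a\,\Phi'_{g^{-1}} .
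\end{equation}
Its square is $-1$. Let $\wh\Psi$ be the twisted modulus with components $\wh\Psi_{g,x}=(\Psi_{g^{-1},x})^\vee$. If tildes denote right-moving copies, then the general Hermitean marginal twist field is
\[
\frac1{\sqrt2}\sum_{g,x}\Big(\Psi_{g,x}\otimes\wt\Phi_g+\wh\Psi_{g,x}\otimes\wt\Phi'_g\Big).
\]
To first order in the coupling, the two right-moving supercharges of positive charge act on $C^0$ by
\[
D:=S_\Psi,\qquad \wh D:=S_{\wh\Psi}\colon\quad\F^\Gamma\longrightarrow C^1,
\]
up to a common factor. On all BPS states, the first of them is
\begin{equation}\label{Q}
Q\colon\quad C^0\xrightarrow{\ D\ }C^1\xrightarrow{\ \wh D^\dagger\ }C^2 .
\end{equation}
The \textsc{lifting operator} $\Delta=\{Q,Q^\dagger\}$ is therefore
\[
\Delta|_{C^0}=D^\dagger D,\qquad\Delta|_{C^1}=DD^\dagger+\wh D\wh D^\dagger,\qquad\Delta|_{C^2}=\wh D^\dagger\wh D .
\]
The states in $\ker\Delta$ \textsc{survive}, and those in its orthogonal complement are \textsc{lifted}. Adding an untwisted modulus changes nothing, because the zero modes of $\alpha^i$ and $\beta_i$ vanish on $\F$.

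\subsection{The two supercharges have orthogonal images}\label{sub:orth}

The relations in proposition \ref{susy} below are expected from right-moving $\NN=4$ supersymmetry. We prove them directly, so that our results do not presuppose the existence of the deformed theory.

Let $\Theta$ be the antiunitary involutive automorphism of $\F$ with $\Theta\alpha^i=-\beta_i$ and $\Theta c^i=b_i$. It preserves $\omega$ and $\F^g$. Unitarity of $M_g$ gives, for a quasi-primary $v\in\F^g$ of weight $h$,
\begin{equation}\label{adjoint}
(v_{(j)})^\dagger=\varepsilon\,(\Theta v)_{(2h-2-j)},\qquad\varepsilon=(-1)^{\lfloor h\rfloor}.
\end{equation}

\begin{Lemma}\label{norm}
For $g\neq1$ and $v\in\F^g$ we have $\|S_gv\|=\|S_g\Theta v\|$.
\end{Lemma}
\begin{proof}
We abbreviate $S=S_g$ and $\Phi=\Phi_g$. Since $S\omega=0$, the self-adjoint operators $S^\dagger S$ and $\Theta S^\dagger S\Theta$ commute with $L_0$ and $L_{\pm1}$. It is therefore enough to treat a quasi-primary $v$ of weight $h$. The vacuum is annihilated by $S$, and $\F^g$ has no states of weight $\frac12$. So we may assume $n:=2h-2\geq0$.

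The vector $Sv$ is quasi-primary, hence orthogonal to the image of $L_{-1}$. We have $L_1\Phi=0$ and $[L_1,v_{(j)}]=(n-j)v_{(j+1)}$. Thus \eqref{S} yields the following formula, which is familiar from the perturbation theory of currents \cite{GPZ}:
\begin{equation}\label{GPZ}
\|Sv\|^2=-\langle v_{(0)}\Phi,Sv\rangle=\sum_{j=0}^n(-1)^j\binom nj\|v_{(j)}\Phi\|^2 .
\end{equation}
Apply it also to $w=\Theta v$, replace $j$ by $n-j$ in that sum, and use \eqref{adjoint}. Since $v$ has the parity of $n$, the difference is a sum of supercommutators,
\[
\|Sv\|^2-\|Sw\|^2=\varepsilon\sum_{j=0}^n(-1)^j\binom nj\big\langle\Phi,[w_{(n-j)},v_{(j)}]\Phi\big\rangle .
\]
Now $[w_{(n-j)},v_{(j)}]=\sum_k\binom{n-j}k(w_{(k)}v)_{(n-k)}$ and $\sum_j(-1)^j\binom nj\binom{n-j}k=\delta_{kn}$. So the difference equals $\varepsilon\langle\Phi,r_{(0)}\Phi\rangle$, where $r=w_{(n)}v\in\F^g$ has weight one.

As $g$ has no eigenvalue $1$, the vector $r$ is bilinear in the fermions. The summands $\phi_1,\phi_2$ in \eqref{Phi} have orthogonal bosonic factors, so only the terms $\langle\phi_i,r_{(0)}\phi_i\rangle$ contribute. We have $J^k_0\phi_i=(\theta_k-\delta_{ik})\phi_i$. Every bilinear monomial other than $J^1$ and $J^2$ changes these charges and contributes zero. For $r=J^k$ we obtain $\sum_i\theta_i(\theta_k-\delta_{ik})=0$.
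\end{proof}

\begin{Proposition}\label{susy}
For every twisted modulus, $D^\dagger D=\wh D^\dagger\wh D$ and $\wh D^\dagger D=0$.
\end{Proposition}
\begin{proof}
Consider the unit vector $(b_1)_{1/2-\theta_1}(b_2)_{1/2-\theta_2}\sigma_{g^{-1}}\in M_{g^{-1}}$. It satisfies the conditions \eqref{twist} for $g$ with the roles of $\alpha^i,\beta_i$ and of $c^i,b_i$ exchanged. Sending $\sigma_g$ to this vector extends $\Theta$ to an antiunitary map $M_g\to M_{g^{-1}}$. From $\Theta G^-=-G^+$ we get
\[
\Theta\Phi_g=-G^+_{-1/2}(b_1)_{1/2-\theta_1}(b_2)_{1/2-\theta_2}\sigma_{g^{-1}}=\Phi'_{g^{-1}}=\Phi_g^\vee .
\]
Hence $S_{\Phi_g^\vee}v=\Theta S_g\Theta v$, and lemma \ref{norm} gives $\|S_{\Phi_g^\vee}v\|=\|S_{\Phi_g}v\|$. By \eqref{rho} and \eqref{hat} we have $(\rho\Phi_g)^\vee=\rho(\Phi_g^\vee)$. So conjugation by $\rho$ shows that $S_\psi^\dagger S_\psi=S_{\psi^\vee}^\dagger S_{\psi^\vee}$ for all $\psi\in V_g$. Summing over the pairs $(g,x)$ proves the first relation.

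Since $\psi\mapsto\psi^\vee$ is antilinear, polarisation gives
\[
\langle S_\varphi v',S_\psi v\rangle=\langle S_{\psi^\vee}v',S_{\varphi^\vee}v\rangle\qquad\text{for }\varphi,\psi\in V_g,\ v,v'\in\F^g .
\]
Take $\varphi=\wh\Psi_{g,x}$ and $\psi=\Psi_{g,x}$. Then $\psi^\vee=\wh\Psi_{g^{-1},x}$ and $\varphi^\vee=-\Psi_{g^{-1},x}$. So the contribution of $(g,x)$ to $\langle\wh Dv',Dv\rangle$ is the negative of the contribution of $(g^{-1},x)$. The total is therefore zero.
\end{proof}

\subsection{The surviving states}\label{sub:main}

Let $\NN^\perp$ be the orthogonal complement of $\NN$ in $\F^\Gamma$.

\begin{Theorem}\label{main}
Let $T$ and $\Gamma$ be as in subsection \ref{sub:lifting}, and let $\Psi$ be any non-zero twisted modulus.
\begin{enumerate}[label={\rm(\roman*)}]
\item The surviving states in $C^0$ and in $C^2$ are exactly those of the $\NN=4$ algebra $\NN$.
\item Let $\KK$ be the space of surviving states in $C^1$. There is an orthogonal decomposition of $\NN$-modules
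\[
C^1=\KK\oplus D\NN^\perp\oplus\wh D\NN^\perp,
\]
and $D$ and $\wh D$ are injective on $\NN^\perp$. The operator $\Delta$ is positive definite, with the same spectrum, on the four copies of $\NN^\perp$ in $C^0$, $C^1$ and $C^2$.
\item As an $\NN$-module,
\[
\KK\cong\C^{20}\otimes\HH_{\rm mat}\ \oplus\ \bigoplus_{n\geq1}K_n(\Psi)\otimes\HH_n,\qquad\dim K_n(\Psi)=A_n .
\]
\end{enumerate}
\end{Theorem}
\begin{proof}
The kernel of $D$ is the intersection of $\F^\Gamma$ with the kernels of all $S_{\Psi_{g,x}}$. Each of these contains $\NN$, and by corollary \ref{dtwo} at least one equals $\NN$. So $\ker D=\NN$, and likewise $\ker\wh D=\NN$. This proves (i).

The kernel of $\Delta$ on $C^1$ is the orthogonal complement of the images of $D$ and $\wh D$. These images are $\NN$-submodules by lemma \ref{derivation}, and they are orthogonal by proposition \ref{susy}. That proposition also gives $\Delta D=D(D^\dagger D)$ and $\Delta\wh D=\wh D(D^\dagger D)$. This proves (ii).

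By (i) and (ii), the characters with respect to $L_0$ and $J_0$ satisfy
\[
2\chi_{\rm vac}-{\rm ch}\,\KK={\rm ch}\,C^0-{\rm ch}\,C^1+{\rm ch}\,C^2 .
\]
The right hand side is the elliptic genus \eqref{genus}, see appendix \ref{app:genus}. Thus ${\rm ch}\,\KK=20\chi_{\rm mat}+\sum A_n\chi_n$. The unitary module $\KK$ is a direct sum of irreducible ones, and these are distinguished by the weight and the $\mathfrak{su}(2)$ spin of their lowest states. By induction on the weight, the character determines their multiplicities. This proves (iii).
\end{proof}

In particular, the cohomology of the complex \eqref{Q} has the same decomposition into $\NN$-modules as the chiral de Rham cohomology of K3 \cite{SongM} and the generic space of states of \cite{We}. No cancellations remain in the elliptic genus, so no further states can pair up at higher orders.

\begin{Remark}
For $v=J^1-J^2$ we have $\|v\|^2=2$, $v_{(0)}\phi_1=-2\theta_2\phi_1$ and $v_{(0)}\phi_2=2\theta_1\phi_2$. Formula \eqref{GPZ} gives $\|S_gv\|^2=2\theta_1\theta_2\|v\|^2$. For $\|\Psi\|=1$, the non-zero eigenvalue of $\Delta$ at level one is therefore $\frac12$ for $\Z_2$-orbifolds and $\frac49$ for $\Z_3$-orbifolds. With the anomalous dimension normalised as $\pi^2\lambda^2\Delta$ at coupling $\lambda$, the first value is the shift $\pi^2\lambda^2/2$ found in \cite{KZ}.
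\end{Remark}

\begin{Remark}
The proofs of (i) and (ii) do not use the number of fixed points. They therefore apply to the relative factor of $\Sym^2(T^4)$, a $\Z_2$-orbifold with a single twisted sector. So at all levels, the second order BPS spectrum of $\Sym^2(T^4)$ is the one predicted by the absence of extra currents. This was checked for small charges in \cite{CLZ}.
\end{Remark}

\subsection{Tracking symmetries on the surviving states}\label{sub:symmetries}

Symmetry surfing uses the \textsc{diagonal modulus}, given by $\Psi_{g,x}=\Phi_g$ for all $(g,x)$. Consider first $\Gamma=\{\pm1\}$. The twisted part of $C^1$ is then $M^+\otimes\C^{16}$, where $M^+$ is the $\Gamma$-invariant part of $M_{-1}$. Let $e=(1,\ldots,1)\in\C^{16}$, and let $S,S'$ be the zero modes of $\Phi_{-1},\Phi'_{-1}$.

\begin{Corollary}\label{kummer}
For a $\Z_2$-orbifold with the diagonal modulus, the lifted states in $C^1$ are
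\[
(S\NN^\perp\oplus S'\NN^\perp)\otimes e .
\]
As a representation of $\NN$ and of the geometric $\SU(2)$, this space is isomorphic to two copies of the space $\NN^\perp$ of lifted holomorphic fields. All untwisted states in $C^1$ survive, and so does $M^+\otimes e^\perp$.
\end{Corollary}
\begin{proof}
We have $Dv=Sv\otimes e$ and $\wh Dv=S'v\otimes e$. The group $\SU(2)$ fixes $\Phi_{-1}$ and $\Phi'_{-1}$, so it commutes with $S$ and $S'$. Now apply theorem \ref{main}(ii).
\end{proof}

This is the pairing proposed in \cite{TW19}. Finally, we turn to the geometric symmetries.

\begin{Corollary}\label{symmetries}
Let $\Gamma$ have order $2$ or $3$. Let $H\supset\Gamma$ be a finite group of automorphisms of $T$ that normalise $\Gamma$ and have linear parts in $\SU(2)$. Let $\Psi\neq0$ be an $H$-invariant twisted modulus, for example the diagonal one. Then for every embedding $H/\Gamma\hookrightarrow M_{23}\subset M_{24}$ and every $n\geq1$, the representation of $H/\Gamma$ on $K_n(\Psi)$ is isomorphic to the restriction of the Moonshine representation $K_n$.
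\end{Corollary}
\begin{proof}
The group $H$ fixes $\Psi$, $\wh\Psi$ and every element of $\NN$. So it commutes with $D$ and $\wh D$, and $H/\Gamma$ acts on each $K_n(\Psi)$. The lifted states cancel from the alternating trace of $f\in H$ on $C^0,C^1,C^2$. By appendix \ref{app:genus}, this trace is the equivariant elliptic genus of the symplectic automorphism of $X$ induced by $f$. That genus equals the Moonshine twining genus of the elements of $M_{23}$ of the same order \cite{CH}. Comparing the coefficients of $\chi_n$ shows that the two representations have the same character.
\end{proof}

This applies to the group $(\Z_3)^2\rtimes\Z_4$ with the embedding into $M_{24}$ constructed in \cite{BTUWZ}, whose image fixes the labels $4$, $6$ and $9$.

\appendix
\section{The chiral de Rham complex and vector fields}\label{app:cdr}

\subsection{Changes of coordinates}

We use the following properties of the chiral de Rham complex \cite{MSV}. It is a sheaf of vertex superalgebras on any smooth variety or complex manifold. Given \'etale, analytic or formal coordinates $y$ on $U$, its sections are identified with $\F\otimes\mathcal O(U)$. The tensor $w\otimes f$ stands for the result of applying the creation modes that make up $w$ to the function $f$, which we call its coefficient.

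The functions, the differential $G^+_{(0)}$, and the sections $\iota_\zeta=\sum\zeta^ib_i$ attached to vector fields $\zeta$ do not depend on the coordinates. They determine the generators for any coordinate system by
\[
c^i=G^+_{(0)}y^i,\qquad b_i=\iota_{\partial/\partial y^i},\qquad\beta_i=G^+_{(0)}b_i .
\]
The derivations $\LL_\zeta:=(G^+_{(0)}\iota_\zeta)_{(0)}$ form a representation of the Lie algebra of vector fields. They preserve conformal weight, commute with $G^+_{(0)}$, and satisfy $\LL_\zeta f=\zeta(f)$ and $\LL_\zeta\iota_{\zeta'}=\iota_{[\zeta,\zeta']}$. Constant vector fields differentiate the coefficients. Linear vector fields act in the natural way on both tensor factors.

Let $\eta$ be a formal vector field that vanishes to second order at $y=0$, and put $\ol y^i=e^\eta y^i$. The exponential $e^{\LL_\eta}$ converges on $\F\otimes\C[[y]]$, because $\LL_\eta$ raises the Euler degree and the weight spaces of $\F$ are finite-dimensional. By the above formulas, it is an automorphism that takes the generators for $y$ to those for $\ol y$. Hence
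\begin{equation}\label{change}
\text{a section given by }\ol v\in\F\text{ in the coordinates }\ol y\text{ is given by }e^{\LL_\eta}\ol v\text{ in the coordinates }y.
\end{equation}

\subsection{Invariants of vector fields}\label{sub:invariants}

Let $W=\C^d$ with $d\geq2$. The \textsc{Odake algebra} $\Od(W)\subset\F(W)$ is generated by $\omega,J,G^\pm$ together with $c^1\cdots c^d$ and $b_1\cdots b_d$. For even $d$, let $\fh(W)$ be the Lie algebra of polynomial vector fields that preserve $\sum dx^{2i-1}\wedge dx^{2i}$. Let $\NN(W)$ be generated by $\omega,J,G^\pm$ together with $\sum c^{2i-1}c^{2i}$ and $\sum b_{2i-1}b_{2i}$. It is the simple small $\NN=4$ algebra at central charge $3d$. For $d=2$ we have $\fs(W)=\fh(W)$ and $\Od(W)=\NN(W)$.

\begin{Theorem}[Song {\cite{Song}} for $d=2$, Linshaw--Song {\cite[\S4]{LS}} in general]\label{LS}
The subspace of the $\beta\gamma$--$bc$ system on $W$ that is annihilated by $\fs(W)$ is $\Od(W)$. The subspace annihilated by $\fh(W)$ is $\NN(W)$.
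\end{Theorem}

\begin{Lemma}\label{generation}
\begin{enumerate}[label={\rm(\roman*)}]
\item The Lie algebra $\fs$ is generated by $\fs_{-1}$, $\fs_0$ and any non-zero element of $\fs_1$.
\item Let $U$ be a Euclidean space and $r_1,\ldots,r_l\in U$ non-zero vectors whose squares span $\Sym^2U$. Then the $\fs(r_j\otimes\C^2)$ generate $\fh(U\otimes\C^2)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Each $\fs_k$ is an irreducible module over $\fs_0=\mathfrak{sl}_d$. For $k\geq1$ we have $[\fs_1,\fs_k]\neq0$, as the bracket of $(x^1)^2\partial/\partial x^2$ with $(x^2)^{k+1}\partial/\partial x^1$ shows. The claim follows by induction on $k$.

(ii) The Lie algebra $\mathfrak{sp}(U\otimes\C^2)$ is spanned by the $B\otimes Z$ with $B$ symmetric and $Z\in\mathfrak{sl}_2$, together with the $B\otimes1$ with $B$ antisymmetric. By assumption, the linear vector fields in the $\fs(r_j\otimes\C^2)$ span the elements of the first kind. For $Z^2=1$ we have $[B\otimes Z,B'\otimes Z]=[B,B']\otimes1$, and these span the elements of the second kind. The Hamiltonians of each fixed positive degree form an irreducible $\mathfrak{sp}$-module, which meets $\fs(r_1\otimes\C^2)$ non-trivially.
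\end{proof}

\section{Elliptic genera of the orbifolds}\label{app:genus}

The calculations in this appendix are standard, cf.\ \cite{EOTY} and \cite[Appendix B]{BTUWZ}. We apply spectral flow to pass to the Ramond sector. With the Jacobi function $\vartheta_1$ and the Weierstrass function $\wp$ of $\Z+\tau\Z$, put
\[
Z(u):=\frac{\vartheta_1(z+u)\,\vartheta_1(z-u)}{\vartheta_1(u)\,\vartheta_1(-u)}=\frac{\vartheta_1(z)^2}{\vartheta_1'(0)^2}\big(\wp(z)-\wp(u)\big).
\]
Counting oscillators shows that the alternating trace of $f$ on the spaces \eqref{C} is
\begin{equation}\label{trace}
\mathcal E_f=\frac1{|\Gamma|}\sum_{\substack{g\in\Gamma,\ k\in f\Gamma\\ gk=kg,\ (g,k)\neq(1,1)}}|T^g\cap T^k|\;Z(\theta\tau+\varphi).
\end{equation}
Here $e^{2\pi i\theta}$ and $e^{2\pi i\varphi}$ are the eigenvalues of $g$ and $k$ on a common eigenvector.

For $f=1$, the values $\wp(\theta\tau+\varphi)$ in \eqref{trace} add up to a holomorphic modular form of weight $2$ for ${\rm SL}_2(\Z)$, hence to zero. The coefficients add up to the orbifold Euler number, which is $\chi(X)=24$ \cite{HH}. So $\mathcal E_1=24\,\wp(z)\vartheta_1(z)^2/\vartheta_1'(0)^2$, the elliptic genus of K3.

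Now let $\ell=|\Gamma|\in\{2,3\}$ and $f\notin\Gamma$. By the holomorphic Lefschetz formula, the equivariant elliptic genus of $X$ is the sum of $Z(\varphi)$ over the fixed points of $f$, where $e^{\pm2\pi i\varphi}$ are the eigenvalues on the tangent space. We compare this with \eqref{trace} over each fixed point of $f$ in $T/\Gamma$.

A smooth fixed point has $\ell$ preimages in $T$, each fixed by exactly one $k\in f\Gamma$. It contributes $Z(\varphi)$ to both sums.

Next consider a singular fixed point, and suppose that $f$ commutes with $\Gamma$. Then $\ell\varphi\notin\Z$, since $f\notin\Gamma$. By the distribution relation for $\wp$, the contribution to \eqref{trace} is
\[
\frac1\ell\sum_{a,b\in\Z/\ell\Z}Z\Big(\varphi+\frac{a\tau+b}{\ell}\Big)=\ell\,Z(\ell\varphi).
\]
The resolution is covered by $\ell$ charts with coordinates $(x^1)^{j+1}/(x^2)^{\ell-1-j}$ and $(x^2)^{\ell-j}/(x^1)^j$, where $0\leq j<\ell$. Each contains exactly one fixed point, its origin, with eigenvalues $e^{\pm2\pi i\ell\varphi}$. So the contributions agree.

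If $f$ does not commute with $\Gamma$, then $\ell=3$ and all $k\in f\Gamma$ have antidiagonal linear parts, with eigenvalues $\pm i$. Only $g=1$ occurs, and the singular point contributes $Z(\frac14)$. On $X$, the automorphism has order $4$ and exchanges the two exceptional curves. Its only fixed point on them is their intersection, which also contributes $Z(\frac14)$.

\end{document}
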